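\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Existence of pure $E_0$-semigroups]{On the existence of pure $E_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every product system comes from an $E_0$-semigroup, and Arveson asked whether that semigroup can be chosen pure. We show that it can, and that it can even be chosen to have a normal absorbing state. We then show that the eigenvalue list of this state can be prescribed arbitrarily iff the product system has two nonproportional units. For the CAR/CCR flows this proves a conjecture of Arveson.
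\end{abstract}
\maketitle

\section{Formulation of the results}\label{S:form}

Arveson proved in \cite{Arv90} that every product system has an essential representation, and is therefore associated with an $E_0$-semigroup. Other proofs are in \cite{Lie09}, \cite{Ske06}, \cite{Arv06}, and Murugan and Sundar \cite{MS18} extended the theorem to convex cones (see also \cite{Sun24}). An $E_0$-semigroup $\beta$ on $\B(H)$ is \emph{pure} if $\bigcap_t\beta_t(\B(H))=\mathbb C\one$. The last remark of \cite{Arv06} reports that the semigroups constructed there are not pure, and asks whether a pure one always exists. The answer was known for types $I$ and $II$ and for Powers' examples of type $III$. As far as we know, the general case has remained open. We answer the question affirmatively, in a stronger form.

For background we refer to \cite{Arv03}. Hilbert spaces are separable, and inner products are linear in the first variable. We write $\omega_\xi(X)=\langle X\xi,\xi\rangle$, and $|\xi\rangle\langle\eta|$ is the operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$. A representation $\phi$ of a product system $E$ on $L$ determines a semigroup of normal endomorphisms
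\begin{equation}\label{eq:alpha}
\alpha_t(X)=\sum_n\phi(e_n)X\phi(e_n)^*,\qquad X\in\B(L),
\end{equation}
where $(e_n)$ is an orthonormal basis of $E(t)$ and $\alpha_0$ is the identity \cite[Proposition 2.4.9]{Arv03}. The map $t\mapsto\alpha_t(X)$ is strongly continuous on $[0,\infty)$, and $\alpha_t(X)\phi(v)=\phi(v)X$ for $v\in E(t)$. The representation is essential iff $\alpha$ is unital, and in that case $\alpha$ is an $E_0$-semigroup with product system $E$.

\begin{defn}[\cite{Arv97}]
A normal state $\omega$ is \emph{absorbing} for an $E_0$-semigroup $\beta$ if
$$
\lim_{t\to\infty}\|\rho\circ\beta_t-\omega\|=0
$$
for every normal state $\rho$. Its \emph{eigenvalue list} is the sequence $\lambda_1\ge\lambda_2\ge\dots\ge0$ of eigenvalues of its density operator, counted with multiplicity.
\end{defn}

An absorbing state is the unique normal invariant state, and its existence implies purity. Indeed, if $X=\beta_t(X_t)$ for every $t$, then $\|X_t\|=\|X\|$ and $\rho(X)-\omega(X)=(\rho\circ\beta_t-\omega)(X_t)\to0$ for all $\rho$.

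\begin{thm}\label{T:main}
Let $E$ be a product system and let $\epsilon>0$. Then $E$ has an essential representation whose $E_0$-semigroup is pure and has an absorbing state with $\lambda_1>1-\epsilon$.
\end{thm}

\begin{cor}\label{C:main}
Every $E_0$-semigroup that does not consist of automorphisms is a cocycle perturbation of a pure $E_0$-semigroup with an absorbing state.
\end{cor}

One would like to prescribe the whole eigenvalue list. Let $\Lambda(E)$ be the set of lists of absorbing states of $E_0$-semigroups with product system $E$. We call $E$ nontrivial if its fibers are infinite dimensional.

\begin{thm}\label{T:lists}
Let $E$ be a nontrivial product system.
\begin{enumerate}
\item[(i)] If $\mu_1>\dots>\mu_k>0$ and $\mu_1+\dots+\mu_k<1$, then some list in $\Lambda(E)$ begins with $\mu_1,\dots,\mu_k$.
\item[(ii)] If $E$ has two nonproportional units, then every decreasing sequence of nonnegative numbers with sum $1$ belongs to $\Lambda(E)$.
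\item[(iii)] Otherwise, that is, if $E$ is of type $II_0$ or $III$, there are numbers $\delta_n>0$, depending only on $E$, such that every list in $\Lambda(E)$ with $\lambda_1<1$ satisfies
$$
\lambda_{n+1}+\lambda_{n+2}+\dots>\delta_n\qquad\text{for all large }n.
$$
In type $III$, $\lambda_1=1$ does not occur.
\end{enumerate}
\end{thm}

By (i), $\Lambda(E)$ is $\ell^1$-dense in the set of all lists, and the cocycle conjugacy class determined by $E$ contains a continuum of mutually nonconjugate pure $E_0$-semigroups. For the CAR/CCR flows of index $1,2,\dots,\infty$, Arveson proved (ii) for lists with finitely many nonzero terms \cite[Theorem A]{Arv97} and conjectured it for all lists \cite[Section 3]{Arv00}. Part (iii) shows that the hypothesis of (ii) is necessary, even if one asks only for lists with infinitely many nonzero terms.

\section{Proof of Theorem \ref{T:main}}\label{S:main}

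We perturb an arbitrary $E_0$-semigroup by a cocycle that is not unitary, chosen so as to produce a dominant eigenvalue. We then restore unitarity by means of the eigenvector. This last step is a form of Doob's $h$-transform, familiar from the Perron--Frobenius theory of positive maps \cite{EH78} and from finitely correlated states \cite{FNW92}.

By \cite{Arv06} we may fix an essential representation $\phi$ of $E$ on a Hilbert space $L\ne\{0\}$. Let $\alpha$ be its $E_0$-semigroup. For $G\in\B(L)$, let $C_t$ be the solution of
\begin{equation}\label{eq:C}
C_t=\one+\int_0^t\alpha_s(G)C_s\,ds,
\end{equation}
the integral being taken strongly. The operators $C_t$ are invertible and norm continuous in $t$, and $\|C_t\|\le e^{t\|G\|}$. Uniqueness of solutions gives $C_{s+t}=\alpha_s(C_t)C_s$. Hence
$$
Q_t(X)=C_t^*\alpha_t(X)C_t
$$
defines a weak$^*$-continuous semigroup of normal completely positive maps.

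\begin{defn}
We call $G$ \emph{primitive} if there are $\kappa\in\mathbb R$, a normal state $\sigma$, and an operator $h\ge0$ with $\sigma(h)=1$, such that
$$
\lim_{t\to\infty}\|e^{-\kappa t}Q_t-\Pi\|=0,\qquad\text{where }\ \Pi(X)=\sigma(X)h.
$$
\end{defn}

Replacing $G$ by $G-\kappa/2$, one can arrange that $\kappa=0$. Then $Q_t\Pi=\Pi Q_t=\Pi$, so that $Q_t(h)=h$ and $\sigma\circ Q_t=\sigma$. The convergence is exponentially fast, because $Q_t-\Pi$ is a semigroup. We write $\Sigma$ for the density operator of $\sigma$.

\begin{lem}\label{L:doob}
If $G$ is primitive, then $E$ has an essential representation on $H=\overline{hL}$ whose $E_0$-semigroup has an absorbing state with density $h^{1/2}\Sigma h^{1/2}$.
\end{lem}

\begin{proof}
Take $\kappa=0$, put $k=h^{1/2}$, and let $q$ be the projection onto $H$. The equation $Q_t(h)=h$ says that $\|\alpha_t(k)C_t\zeta\|=\|k\zeta\|$ for all $\zeta\in L$. So there is a unique partial isometry $w_t$ with
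$$
w_t^*w_t=q,\qquad w_tk=\alpha_t(k)C_t.
$$
Since $C_t$ is invertible, $w_tw_t^*=\alpha_t(q)$. The family $w_t$ is strongly continuous. It satisfies $w_{s+t}=\alpha_s(w_t)w_s$, because
$$
\alpha_s(w_t)w_sk=\alpha_s(w_tk)C_s=\alpha_{s+t}(k)\alpha_s(C_t)C_s=w_{s+t}k.
$$

Identify $\B(H)$ with $q\B(L)q$, and put $\psi(v)=w_t^*\phi(v)q$ for $v\in E(t)$. This is a Borel map into $\B(H)$. From $\phi(v)q=\alpha_t(q)\phi(v)$ we get $\psi(v')^*\psi(v)=\langle v,v'\rangle q$ for $v,v'\in E(t)$. For $u\in E(s)$ and $v\in E(t)$,
$$
\psi(u)\psi(v)=w_s^*\alpha_s(w_t^*)\phi(u)\phi(v)q=\psi(uv).
$$
Thus $\psi$ is a representation. Its semigroup is $\beta_t(X)=w_t^*\alpha_t(X)w_t$, and $\beta_t(q)=q$, so $\psi$ is essential.

Define the normal state $\omega(X)=\sigma(kXk)$ of $\B(H)$. We have $k\beta_t(X)k=Q_t(kXk)$. Hence, if $\|k\zeta\|=1$,
$$
|\omega_{k\zeta}(\beta_t(X))-\omega(X)|=|\langle(Q_t-\Pi)(kXk)\zeta,\zeta\rangle|
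\le\|Q_t-\Pi\|\,\|h\|\,\|\zeta\|^2\,\|X\|.
$$
The convex combinations of such states $\omega_{k\zeta}$ are norm dense among the normal states of $\B(H)$. Therefore $\omega$ is absorbing.
\end{proof}

Primitivity can be tested at a single time.

\begin{lem}\label{L:test}
Suppose that for some $T>0$ the map $Q_T$ has an isolated eigenvalue $\mu$ whose Riesz idempotent $\Pi$ has rank one, and that the rest of its spectrum lies in $\{|z|<|\mu|\}$. Then $G$ is primitive, with this $\Pi$.
\end{lem}

\begin{proof}
We have $\mu^{-n}Q_{nT}\to\Pi$ in norm, so $\Pi$ is normal and commutes with every $Q_t$. Hence $Q_t\Pi=e^{zt}\Pi$ for some $z\in\mathbb C$, with $e^{zT}=\mu$. Writing $t=nT+s$ with $0\le s<T$, we find that
$$
e^{-zt}Q_t-\Pi=e^{-zs}Q_s(\mu^{-n}Q_{nT}-\Pi)\to0\qquad(t\to\infty).
$$
Since $\|Q_t\|=\|Q_t(\one)\|$, the operator $h=\Pi(\one)$ is nonzero. Choose $\zeta$ with $\omega_\zeta(h)\ne0$. The numbers $e^{-zt}\omega_\zeta(Q_t(\one))$ have a nonzero limit, and $\omega_\zeta(Q_t(\one))\ge0$. This forces $z$ to be real, so $\Pi$ is a positive map. Thus $h\ge0$ and $\Pi(X)=\sigma(X)h$ for a normal state $\sigma$. Finally, $\Pi^2=\Pi$ gives $\sigma(h)=1$.
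\end{proof}

It remains to find a primitive $G$. Fix any unit vector $\xi\in L$, and put $p=|\xi\rangle\langle\xi|$ and $p_t=\alpha_t(p)$. A large multiple of $p$ will do.

\begin{lem}\label{L:key}
For $0<\delta<1$ there are $c,T>0$ such that, for $G=cp$, the operator $B=e^{-cT}C_T$ satisfies
$$
\|B\|\le1,\qquad\|(\one-p_T)B\|\le2\delta,\qquad\|B\xi-\xi\|\le\delta.
$$
\end{lem}

\begin{proof}
Put $\tau=\log(1/\delta)$. By strong continuity we can choose $T>0$ so small that
$$
\eta=\sup_{0\le s\le T}\|(\one-p_s)\xi\|\le\delta/(1+\tau).
$$
Put $c=\tau/T$. The first inequality is clear.

Because $p$ has rank one, the number $\eta$ also controls operator norms. For $0\le s\le T$,
$$
\|(\one-p_T)p_s\|=\|\alpha_s((\one-p_{T-s})p)\|\le\|(\one-p_{T-s})\xi\|\le\eta.
$$
So \eqref{eq:C} gives
$$
\|(\one-p_T)C_T\|\le1+c\int_0^T\eta e^{cs}\,ds\le1+\eta e^{\tau},
$$
and the second inequality follows.

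For the third, let $y(s)=e^{-cs}C_s\xi-\xi$. Then $y(0)=0$ and $y'=-c(\one-p_s)(y+\xi)$. Hence, on $[0,T]$,
$$
\tfrac12(\|y\|^2)'\le-c\|(\one-p_s)y\|^2+c\eta\|(\one-p_s)y\|\le c\eta^2/4.
$$
Thus $\|y(T)\|^2\le\tau\eta^2/2\le\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Apply Lemma \ref{L:key} with $\delta$ small; the constants implied below are absolute. Put $R=e^{-2cT}Q_T$, so that $R(X)=B^*\alpha_T(X)B$, and put $h_0=B^*p_TB$. Since $p_T\alpha_T(X)p_T=\omega_\xi(X)p_T$, we have
$$
\|R(X)-\omega_\xi(X)h_0\|\le4\delta\|X\|,\qquad
1\ge\omega_\xi(h_0)=\|p_TB\xi\|^2\ge(1-3\delta)^2.
$$
Hence $R$ is within $O(\delta)$ of the rank one idempotent
$$
\Pi_0(X)=\omega_\xi(X)h_0/\omega_\xi(h_0),
$$
and $\|\Pi_0\|\le2$. The resolvent $(z-1)^{-1}\Pi_0+z^{-1}(\mathrm{id}-\Pi_0)$ of $\Pi_0$ has norm at most $20$ outside the open discs of radius $1/4$ about $0$ and $1$. So for small $\delta$ the spectrum of $R$ lies in these discs, and the Riesz idempotent $\Pi$ of $R$ for the disc about $1$ satisfies $\|\Pi-\Pi_0\|=O(\delta)$. In particular $\Pi$ has rank one. By Lemma \ref{L:test}, $G=cp$ is primitive, and Lemma \ref{L:doob} provides a pure $E_0$-semigroup with an absorbing state.

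To estimate $\lambda_1$, compare $\omega_\xi\circ\Pi=\omega_\xi(h)\sigma$ with $\omega_\xi\circ\Pi_0=\omega_\xi$. We get $\omega_\xi(h)=1+O(\delta)$ and $\|\sigma-\omega_\xi\|=O(\delta)$. Also $\|h\|\le\|\Pi\|\le3$. Therefore
$$
\lambda_1=\|h^{1/2}\Sigma h^{1/2}\|=\|h^{1/2}ph^{1/2}\|+O(\delta)=1+O(\delta).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
Carry out the construction starting from the given $E_0$-semigroup $\alpha$. Its product system is nontrivial, so $H$ is infinite dimensional. Choose an isometry $W\in\B(L)$ with range $H$. Then $U_t=W^*w_t^*\alpha_t(W)$ is a strongly continuous unitary $\alpha$-cocycle, and $U_t\alpha_t(X)U_t^*=W^*\beta_t(WXW^*)W$. This semigroup is conjugate to $\beta$, and $\alpha$ is its perturbation by the cocycle $U_t^*$.
\end{proof}

\section{Proof of Theorem \ref{T:lists} (i)}\label{S:initial}

We couple the preceding construction weakly to an $n$-level system, following the idea of Davies' weak coupling limit \cite{Dav74}.

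Fix $\epsilon>0$. Let $G_0$ be a primitive operator with $\kappa=0$ such that $h^{1/2}\Sigma h^{1/2}$ has an eigenvalue greater than $1-\epsilon$. The symbols $C_t$, $Q_t$, $\sigma$, $h$ refer to $G_0$. Since $E$ is nontrivial, $h$ has infinite rank. So the positive form $(a,b)\mapsto\sigma(b^*ha)$ on $\B(L)$ has rank greater than one, and we can fix $a$ with
$$
\sigma(ha)=0,\qquad\sigma(a^*ha)>0.
$$
Put $c(t)=\sigma(a^*Q_t(ha))$ and $c(-t)=\overline{c(t)}$ for $t\ge0$.

\begin{lem}\label{L:S}
The function $S(\nu)=\int_{\mathbb R}e^{i\nu t}c(t)\,dt$ is strictly positive outside a discrete subset of $\mathbb R$.
\end{lem}

\begin{proof}
Since $\Pi(ha)=0$, the continuous function $c$ decays exponentially. So $S$ is real analytic, and $S\not\equiv0$ because $c(0)>0$. It remains to see that $c$ is positive definite. Fix $T$, and put $Y_t=\alpha_t(C_{T-t}a)C_t$ for $0\le t\le T$. For $s\le t$, the cocycle identity gives
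$$
\sigma(Y_s^*\alpha_T(h)Y_t)=\sigma\circ Q_s\bigl(a^*Q_{t-s}(Q_{T-t}(h)a)\bigr)=c(t-s).
$$
The left side is a positive definite kernel.
\end{proof}

\begin{lem}\label{L:weak}
For every $n$ there is a continuous map $\pi\mapsto(\lambda_j(\pi))_j$, from the probability vectors in $\mathbb R^n$ to $\Lambda(E)$, such that $|\lambda_j(\pi)-\pi_j|\le2\epsilon$ for $j\le n$ whenever $\pi$ is decreasing.
\end{lem}

\begin{proof}
By Lemma \ref{L:S} we can choose real numbers $d_1,\dots,d_n$ whose differences $d_k-d_j$, $j\ne k$, are distinct and satisfy $S(d_k-d_j)>0$. Let $D=\operatorname{diag}(d_j)$, and let $N=(b_{jk})$ be the matrix with
$$
b_{jj}=0,\qquad b_{jk}=\bigl(\pi_j/S(d_k-d_j)\bigr)^{1/2}\quad(j\ne k).
$$
Let $Z=\operatorname{diag}(z_j)$ be a real diagonal matrix, to be chosen below. We apply Section \ref{S:main} to the essential representation $\one\otimes\phi$ on $\mathbb C^n\otimes L$ and the operator
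$$
G(\eta)=iD\otimes\one+\one\otimes G_0+\eta\,N\otimes a+\eta^2Z\otimes\one,\qquad\eta\ge0.
$$

Let $Q^\eta$ be the resulting semigroup. Let $\mathcal L_\eta$ be its generator, that is, the adjoint of the generator of the predual semigroup. In the notation of Section \ref{S:main}, differentiating $C_s^*\alpha_t(X)C_s$ in $s$ gives Duhamel's formula, and shows that perturbing by $G$ adds $X\mapsto G^*X+XG$ to the generator of $\alpha$. Hence $\mathcal L_\eta=\mathcal L_0+\eta\mathcal A_1+\eta^2\mathcal A_2$, where
$$
\mathcal A_1X=(N\otimes a)^*X+X(N\otimes a),\qquad
\mathcal A_2X=(Z\otimes\one)X+X(Z\otimes\one).
$$

In terms of matrix units, $Q^0_t(e_{jk}\otimes X)=e^{i(d_k-d_j)t}e_{jk}\otimes Q_t(X)$. So the spectrum of $\mathcal L_0$ consists of semisimple eigenvalues $i\theta$, $\theta=d_k-d_j$, with eigenvectors $e_{jk}\otimes h$, together with a subset of a half plane $\re z\le-\gamma<0$. The eigenvalue $0$ has multiplicity $n$, and the other eigenvalues $i\theta$ are simple. Let $\Pi_\theta$ be the Riesz idempotents.

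Note that $\mathcal A_1$ maps $M_n\otimes h$ into $M_n\otimes\ker\sigma$, so the first order term of the perturbation vanishes. By the perturbation theory of isolated eigenvalues \cite[II.2 and VII.1]{Kat}, the part of $\mathcal L_\eta$ corresponding to its spectrum near $i\theta$ is similar, by a map $\mathrm{id}+O(\eta)$, to the operator $i\theta+\eta^2\mathcal M_\theta+O(\eta^3)$ on the range of $\Pi_\theta$, where
$$
\mathcal M_\theta=\Pi_\theta\mathcal A_2+\Pi_\theta\mathcal A_1(i\theta-\mathcal L_0)^{-1}\mathcal A_1.
$$
Here the inverse is taken on $M_n\otimes\ker\sigma$.

To compute $\mathcal M_\theta$, put $y_{km}=\int_0^\infty e^{i(d_m-d_k)t}Q_t(ha)\,dt$. For $\theta=d_k-d_j$,
$$
(i\theta-\mathcal L_0)^{-1}\mathcal A_1(e_{jk}\otimes h)
=\sum_mb_{km}\,e_{jm}\otimes y_{km}+\sum_mb_{jm}\,e_{mk}\otimes y_{jm}^*.
$$
Now apply $\Pi_\theta\mathcal A_1$, and use that the differences are distinct, that $b_{jj}=0$, and that $2\re\sigma(a^*y_{jm})=S(d_m-d_j)$. Omitting the factor $h$, we obtain
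$$
\mathcal M_\theta(e_{jk})=(\bar g_j+g_k+z_j+z_k)e_{jk}+\delta_{jk}\,\pi_j\sum_{m\ne j}e_{mm},
$$
where $g_k=\sum_mb_{km}b_{mk}\sigma(y_{km}a)$. Choose $z_j$ so that $2(\re g_j+z_j)=\pi_j-1$. Then $\mathcal M_0(x)=\pi(x)\one-x$ on the diagonal matrices, where $\pi$ also denotes the state with density $\operatorname{diag}(\pi_j)$. For $j\ne k$, the scalar $\mathcal M_\theta$ has real part $(\pi_j+\pi_k)/2-1\le-1/2$.

Thus, for small $\eta>0$, one of the $n^2$ perturbed eigenvalues is simple and is $O(\eta^3)$, while the others have real part at most $-\eta^2/3$. As $\eta\to0$, the Riesz idempotent $\Pi^\eta$ of the first converges in norm to the map
$$
X\mapsto(\pi\otimes\sigma)(X)\,\one\otimes h.
$$

Fix $T$ with $\|Q_T-\Pi\|<1/2$. The map $Q_T^\eta$ is norm continuous in $\eta$. So for small $\eta$, its spectrum outside $\{|z|<1/2\}$ consists of exactly $n^2$ eigenvalues, counted with algebraic multiplicity. These must be the numbers $e^{Tz}$, where $z$ runs over the eigenvalues just found. By Lemma \ref{L:test}, $G(\eta)$ is primitive, with idempotent $\Pi^\eta$.

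The matrices $N$ and $Z$ are bounded continuous functions of $\pi$, so all these estimates are uniform in $\pi$. For fixed small $\eta$, the idempotent $\Pi^\eta$ is continuous in $\pi$, and hence so is the density operator supplied by Lemma \ref{L:doob}. As $\eta\to0$, this density converges in trace norm, uniformly in $\pi$, to $\operatorname{diag}(\pi_j)\otimes h^{1/2}\Sigma h^{1/2}$. The second factor is within $\epsilon$ of a rank one projection in operator norm. By the min-max principle, any sufficiently small $\eta$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lists} (i)]
Choose $\epsilon$ so small that every point of the cube $I=\{x\in\mathbb R^k:|x_j-\mu_j|\le2\epsilon\}$ is decreasing and positive, with sum less than $1$. Choose $n>k$ with $1/(n-k)<\mu_k-2\epsilon$. Complete each $x\in I$ to a decreasing probability vector $\pi(x)$ by appending $n-k$ equal terms. By Lemma \ref{L:weak},
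$$
x\mapsto\bigl(\mu_j+x_j-\lambda_j(\pi(x))\bigr)_{j\le k}
$$
is a continuous map of $I$ into itself. Brouwer's theorem gives a fixed point $x$, and there $\lambda_j(\pi(x))=\mu_j$ for $j\le k$.
\end{proof}

\section{Proof of Theorem \ref{T:lists} (ii)}\label{S:all}

Given a list $(\lambda_j)$, let $K=\ell^2(\{j:\lambda_j>0\})$, and let $\omega$ be the faithful state of $\B(K)$ with density $\Omega=\operatorname{diag}(\lambda_j)$. As in \cite{Arv97}, we first construct a completely positive semigroup on $\B(K)$ and then dilate it.

Put $r_j=\lambda_j^{1/2}$. Choose $b\in K$ with strictly positive entries such that $s=\Omega^{1/2}b$ is a unit vector. Define
$$
A=|s\rangle\langle b|,\qquad G_{jk}=-\frac{r_j}{r_j+r_k}\,b_jb_k-\frac ij\,\delta_{jk}.
$$
The first term of $G$ is Hilbert--Schmidt, so $G$ is bounded. Comparing matrix entries gives
\begin{equation}\label{eq:lyap}
G+G^*=-|b\rangle\langle b|=-A^*A,\qquad G\Omega+\Omega G^*=-|s\rangle\langle s|=-A\Omega A^*.
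\end{equation}
Hence $\mathcal L(X)=G^*X+XG+A^*XA$ generates a unital completely positive semigroup $P_t$ that preserves $\omega$.

The form of $A$ is that of \cite[Corollary 3.16]{Arv97}. Solutions of \eqref{eq:lyap} with denominators of this kind are familiar from balanced realizations \cite{Obe87} and from quantum Gibbs samplers \cite{CKG23}.

\begin{lem}\label{L:cyclic}
The vectors $e^{tG}s$, $t\ge0$, span a dense subspace of $K$.
\end{lem}

\begin{proof}
Suppose that their orthogonal complement $M$ is nonzero. It is invariant under the contractions $e^{tG^*}$. By \eqref{eq:lyap}, these preserve the quadratic form of $\Omega$ on $M$. They therefore act isometrically on the top eigenspace of the compression of $\Omega$ to $M$, which is finite dimensional. Hence $W=\ker(G^*+i\theta)$ is nonzero for some real $\theta$.

Evaluating the forms in \eqref{eq:lyap} at $z\in W$ shows that $z\perp b$ and $z\perp s$. The first identity then gives $W\subseteq\ker(G-i\theta)$, and the reverse inclusion follows in the same way. The second identity gives $G\Omega z=-\Omega G^*z=i\theta\Omega z$. So $\Omega W\subseteq W$, and $W$ contains an eigenvector $z$ of $\Omega$.

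Now $r_k$ is constant on the support of $z$, and $z\perp b$. Therefore $i\theta z_j=(Gz)_j=-iz_j/j$ for all $j$. So $z$ is a nonzero multiple of a basis vector, which contradicts $z\perp b$.
\end{proof}

\begin{lem}\label{L:mix}
$\|\rho\circ P_t-\omega\|\to0$ for every normal state $\rho$ of $\B(K)$.
\end{lem}

\begin{proof}
We use a dissipation argument going back to Frigerio \cite{Fri78}. Let $X=X^*$ and $X_t=P_t(X)$. For self-adjoint $Y$ one has $\mathcal L(Y^2)-Y\mathcal L(Y)-\mathcal L(Y)Y=[Y,A]^*[Y,A]$. Since $\omega\circ\mathcal L=0$, it follows that
$$
\frac d{dt}\,\omega(X_t^2)=-\omega([X_t,A]^*[X_t,A]).
$$
The right side is integrable and Lipschitz on $[0,\infty)$, so it tends to $0$. As $\omega$ is faithful, every weak$^*$ cluster point $Y$ of $X_t$, $t\to\infty$, commutes with $A$.

Each $Y_t=P_t(Y)$ is also a cluster point, and so commutes with $A$. By \eqref{eq:lyap}, $\mathcal L(Y_t)=Y_tG-GY_t$, and thus $Y_t=e^{-tG}Ye^{tG}$. Since $Y_t$ preserves the range $\mathbb Cs$ of $A$, each $e^{tG}s$ is an eigenvector of $Y=Y^*$. The eigenvalue is continuous in $t$ and takes only countably many values, so it is constant. By Lemma \ref{L:cyclic}, $Y$ is a scalar, necessarily $\omega(X)\one$.

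Hence $\rho\circ P_t\to\omega$ pointwise. For normal states of $\B(K)$, pointwise convergence to a normal state implies norm convergence \cite[Proposition 1.6]{Arv97}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lists} (ii)]
By the classification of type $I$ systems \cite{Arv89}, two nonproportional units generate a subsystem $F\subseteq E$ isomorphic to the exponential product system of index one. Thus
$$
F(t)=\bigoplus_{m\ge0}L^2(\{0<s_1<\dots<s_m<t\}).
$$
Define $V_t:K\to F(t)\otimes K\subseteq E(t)\otimes K$ by
$$
(V_t\zeta)(s_1,\dots,s_m)=e^{(t-s_m)G}Ae^{(s_m-s_{m-1})G}A\cdots Ae^{s_1G}\zeta.
$$
The Dyson expansion of $e^{t\mathcal L}$ gives $V_t^*(\one\otimes X)V_t=P_t(X)$, so $V_t$ is an isometry. Each $t\mapsto V_t\zeta$ is a Borel section, and $V_{t+t'}=(\one\otimes V_{t'})V_t$.

Following \cite{BS00}, let $H\supseteq K$ be the inductive limit of the spaces $E(t)\otimes K$ under the isometries $\one\otimes V_{t'}$. The formula $\psi(v)(x\otimes\zeta)=vx\otimes\zeta$ defines a representation of $E$ on $H$. It is Borel because $V$ and the multiplication of $E$ are. It is essential because $\psi(E(t))(E(t')\otimes K)$ spans $E(t+t')\otimes K$.

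Let $\beta$ be its $E_0$-semigroup, and let $q$ be the projection onto $K$. By construction, $q\beta_t(X)q=P_t(qXq)$. If $\xi\in E(t_0)\otimes K$ is a unit vector, then $\rho=\omega_\xi\circ\beta_{t_0}$ is supported on $K$. Hence
$$
\omega_\xi\circ\beta_{t_0+t}(X)=\rho\circ P_t(qXq).
$$
Such vectors are dense in the unit sphere of $H$. By Lemma \ref{L:mix}, the state $X\mapsto\omega(qXq)$ is absorbing, and it has the required list.
\end{proof}

\section{Proof of Theorem \ref{T:lists} (iii)}\label{S:obs}

Assume that any two units of $E$ are proportional. If $E$ has a unit $u$, normalize it so that $\|u(t)\|=1$, and put $F(t)=\mathbb Cu(t)$. If it has none, put $F(t)=\{0\}$.

Let $\ell$ be the left regular representation of $E$ on the space $L^2(E)$ of square integrable sections. For $v\in E(t)$ its adjoint is determined by
$$
\langle(\ell(v)^*f)(s),v'\rangle=\langle f(s+t),vv'\rangle,\qquad v'\in E(s).
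$$
In this section $\alpha$ denotes the semigroup \eqref{eq:alpha} of $\ell$. Consider the closed subspace
$$
\mathcal D=\{f\in L^2(E):\ell(v)^*f=0\text{ for all }t>0\text{ and }v\in E(t)\ominus F(t)\}.
$$

The next lemma is a variant of the known fact that completely positive semigroups on matrix algebras have product systems of type $I$. Its proof uses a product formula of the kind studied in \cite{LS08}.

\begin{lem}\label{L:finite}
Every finite dimensional subspace $M\subseteq L^2(E)$ that is invariant under $\ell(E)^*$ is contained in $\mathcal D$.
\end{lem}

\begin{proof}
Assume $M\ne\{0\}$, and let $q$ be the projection onto $M$. The map $T(v)=q\ell(v)q$ is multiplicative, and
$$
P_t(X)=q\alpha_t(X)q=\sum_nT(e_n)XT(e_n)^*
$$
is a continuous semigroup on the matrix algebra $\B(M)$. In particular it is smooth in $t$.

Fix a unit vector $\xi\in M$, and define a Borel section $x$ by $\langle v,x(t)\rangle=\langle T(v)\xi,\xi\rangle$. Then $T(x(t))\zeta=P_t(|\zeta\rangle\langle\xi|)\xi$. So, for some $B\in\B(M)$ and $t\le1$,
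$$
T(x(t))=\one+tB+O(t^2),\qquad\|x(t)\|^2=\omega_\xi(T(x(t)))=1+ct+O(t^2),
$$
where $c=\omega_\xi(B)$. For a partition $\mathcal P$ of $[0,t]$ into consecutive intervals of lengths $t_1,\dots,t_k$, put $x_{\mathcal P}=x(t_1)\cdots x(t_k)$. Uniformly in $\mathcal P$, for $t\le1$,
\begin{equation}\label{eq:part}
\begin{aligned}
\langle x_{\mathcal P},x(t)\rangle&=\omega_\xi\bigl(T(x(t_1))\cdots T(x(t_k))\bigr)=1+ct+O(t^2),\\
\|x_{\mathcal P}\|^2&=1+ct+O(t^2).
\end{aligned}
\end{equation}

Now let $t$ be arbitrary, let $\mathcal P'$ refine $\mathcal P$, and apply \eqref{eq:part} on each interval of $\mathcal P$. As the mesh of $\mathcal P$ tends to $0$, the numbers $\langle x_{\mathcal P'},x_{\mathcal P}\rangle$, $\|x_{\mathcal P'}\|^2$ and $\|x_{\mathcal P}\|^2$ all tend to $e^{ct}$, uniformly in $\mathcal P'$. Hence $x_{\mathcal P}$ converges to a nonzero vector $u_\xi(t)$. The section $u_\xi$ is multiplicative, and it is Borel because $u_\xi(t)=\lim_kx(t/k)^k$. So $u_\xi$ is a unit, and \eqref{eq:part} gives $\|x(t)-u_\xi(t)\|^2=O(t^2)$.

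In particular $E$ has a unit, and $u_\xi(t)\in F(t)$. Choose the basis of $E(t)$ with $e_1=u(t)$. Then
$$
\sum_{n\ge2}|\omega_\xi(T(e_n))|^2=\operatorname{dist}(x(t),F(t))^2=O(t^2).
$$
Finitely many vector states span the dual of $\B(M)$, so $\sum_{n\ge2}\|T(e_n)\|^2=O(t^2)$. Thus the contraction semigroups $P_t$ and $X\mapsto T(u(t))XT(u(t))^*$ differ by $O(t^2)$. Dividing $[0,t]$ into $k$ equal parts and letting $k\to\infty$ shows that they coincide. Therefore $T(e_n)=0$ for $n\ge2$, which is the assertion.
\end{proof}

Let $Z_{n,m}$ be the set of $f$ in the unit ball of $L^2(E)$ for which
$$
M_m(f)=\operatorname{span}\{f,\ \ell(v)^*f:v\in E(k2^{-m}),\ k=1,2,\dots\}
$$
has dimension at most $n$. Let $y_1,y_2,\dots$ be dense in the unit ball of $\mathcal D^\perp$.

\begin{lem}\label{L:compact}
For every $n$ there is an $m_n$ such that $|\langle f,y_j\rangle|<1/n$ for all $f\in Z_{n,m_n}$ and $j\le n$.
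\end{lem}

\begin{proof}
The condition $\dim M_m(f)\le n$ is expressed by the vanishing of determinants of order $n+1$ whose entries are bounded linear functionals of $f$. So the sets $Z_{n,m}$ are weakly compact, and they decrease with $m$. By compactness it suffices to show that $\bigcap_mZ_{n,m}\subseteq\mathcal D$.

If $f$ lies in this intersection, the increasing spaces $M_m(f)$ stabilize at a finite dimensional space $M$. Its projection $q$ satisfies $q\alpha_t(\one-q)q=0$ for dyadic $t$, and hence for all $t$ by continuity. So $M$ is invariant under $\ell(E)^*$, and Lemma \ref{L:finite} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lists} (iii)]
Put $\delta_n=4^{-m_n}/n$. Let $\psi$ be an essential representation on $H$ whose $E_0$-semigroup $\beta$ has an absorbing state $\omega$. Suppose that $\tau_n=\sum_{j>n}\lambda_j\le\delta_n$ for infinitely many $n$. We show that $E$ has a unit and that $\lambda_1=1$. This proves both assertions.

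Let $\xi$ be a unit eigenvector of the density of $\omega$ with eigenvalue $\lambda_1$. Fix a unit vector $\zeta\in H$, and define $J:H\to L^2(E)$ by
$$
\langle(J\eta)(t),v\rangle=e^{-t}\langle\eta,\psi(v)\zeta\rangle,\qquad v\in E(t).
$$
Then $\|(J\eta)(t)\|\le e^{-t}\|\eta\|$, and
\begin{equation}\label{eq:J}
\ell(v)^*J=e^{-t}J\psi(v)^*,\qquad v\in E(t).
\end{equation}

We claim that $J\xi\in\mathcal D$. Take $n$ with $\tau_n\le\delta_n$, and put $d=2^{-m_n}$. Let $p$ be a projection of rank at most $n$ with $p\xi=\xi$ and $\omega(\one-p)=\tau_n$. Since $\lambda_1\omega_\xi\le\omega=\omega\circ\beta_t$,
\begin{equation}\label{eq:tail}
\|(\one-\beta_t(p))\xi\|^2\le\tau_n/\lambda_1,\qquad t\ge0.
\end{equation}
For $\eta\in pH$ put $\eta^{(0)}=\eta$ and $\eta^{(k)}=\beta_{kd}(p)\cdots\beta_{2d}(p)\beta_d(p)\eta$. Define $J'\eta\in L^2(E)$ by
$$
(J'\eta)(t)=(J\eta^{(k)})(t),\qquad kd<t\le(k+1)d.
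$$
For $v\in E(d)$ we have $\psi(v)^*\eta^{(k+1)}=(p\psi(v)^*\eta)^{(k)}$. Together with \eqref{eq:J}, this gives
$$
\ell(v)^*J'\eta=e^{-d}J'p\psi(v)^*\eta.
$$
So the range of $J'$, which has dimension at most $n$, is invariant under $\ell(E(kd))^*$ for every $k$. Hence $J'\xi\in Z_{n,m_n}$.

On the other hand, \eqref{eq:tail} gives $\|\xi^{(k)}-\xi\|\le k(\tau_n/\lambda_1)^{1/2}$, so that
$$
\|J'\xi-J\xi\|^2\le\frac{\tau_n}{\lambda_1d^2}\int_0^\infty t^2e^{-2t}\,dt\le\frac1{n\lambda_1}.
$$
By Lemma \ref{L:compact}, $|\langle J\xi,y_j\rangle|\le1/n+(n\lambda_1)^{-1/2}$ for $j\le n$. Since $n$ can be taken arbitrarily large, the claim follows.

Let $v\in E(t)\ominus F(t)$. By the claim and \eqref{eq:J}, $J\psi(v)^*\xi=0$ for every choice of $\zeta$. But $J\zeta\ne0$, because
$$
\|(J\zeta)(s)\|^2=e^{-2s}\omega_\zeta\bigl(\beta_s(|\zeta\rangle\langle\zeta|)\bigr)\to1\qquad(s\to0).
$$
If $\psi(v)^*\xi$ were nonzero, we could take $\zeta$ proportional to it and reach a contradiction. Hence $\psi(v)^*\xi=0$.

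As $\psi$ is essential, $F(t)\ne\{0\}$, so $E$ has a unit. Moreover $\omega_\xi\circ\beta_t$ is the vector state of $\psi(u(t))^*\xi$. Its norm limit $\omega$ is therefore a vector state, and $\lambda_1=1$.
\end{proof}

\begin{rem}[Types $II_0$ and $III$]
For these types, Theorem \ref{T:lists} shows that $\Lambda(E)$ is dense and yet omits all nontrivial lists of sufficiently rapid decay. We have not determined $\Lambda(E)$ completely, and the proof gives no explicit values for $\delta_n$.
\end{rem}

\begin{rem}[Cones]
The existence theorem of \cite{MS18} cannot be strengthened in the same way. Let $E$ be a nontrivial product system over $(0,\infty)$. Define one over the open quadrant by $\tilde E(s,t)=E(s)$, with multiplication $x\cdot y=e^{its'}xy$ for $x\in\tilde E(s,t)$ and $y\in\tilde E(s',t')$. In an essential representation $\{\phi_{s,t}\}$ there is a unitary $W$ with $W\phi_{1,1}(x)=\phi_{1,2}(x)$ for $x\in E(1)$.

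Factoring $z\in E(1+s)$ through $E(1)\otimes E(s)$ gives $W\phi_{1+s,1+t}(z)=e^{is}\phi_{1+s,2+t}(z)$. Factoring it through $E(s)\otimes E(1)$ then gives $W\phi_{s,t}(y)=e^{is}\phi_{s,t}(y)W$. Hence $\alpha_{s,t}(W)=e^{-is}W$, so $W$ is a nonscalar operator in the range of every $\alpha_{s,t}$. No $E_0$-semigroup with product system $\tilde E$ is pure.
\end{rem}

\end{document}
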